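\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Leb}{\mathscr L}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uphi}{\underline\varphi}
\newcommand{\upsi}{\underline\psi}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title{Critical points of nonlocal interactions of Wasserstein type}
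\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among sets of given volume, balls are known to be the most expensive to transport into their complement. We prove the corresponding theorem of Alexandrov type. If the cost is any positive power of the gauge of any convex body $K\subset\R^N$, the critical points are exactly the finite unions of equal copies of $K$ whose dilates by $2^{1/N}$ are disjoint. The only local maximizers are single copies. No regularity is required of the sets or of $K$. The proof rests on a sharp inequality of Heintze--Karcher type for Kantorovich potentials.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the least cost of moving a body into the space that it leaves free. Fix $p\in(0,\infty)$ and a bounded open convex set $K\subset\R^N$ containing the origin. Its gauge $\|v\|=\inf\{t>0: v\in tK\}$ need not be even, smooth or strictly convex. For a measurable set $E$ of finite volume, let
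\begin{equation}\label{eq:sets}
\E(E)=\inf\Big\{\int\|y-x\|^p\dd\pi(x,y):\ \pi\ge0,\ \pi_1=\chi_E,\ \pi_2\le1-\chi_E\Big\},
\end{equation}
where $\pi_1,\pi_2$ are the marginals of $\pi$. For the Euclidean norm and $p>1$, this is the $p$-th power of the energy $\mathcal W_p(E)$ of \cite{BCT}.

The energy was studied by Buttazzo, Carlier and Laborde \cite{BCL}, motivated by the membrane model of Peletier and R\"oger \cite{PR}, in which it competes with the perimeter; see also \cite{CG}. Burchard, Carazzato and Topaloglu \cite{BCT} proved that balls are its only volume-constrained maximizers in the Euclidean case with $p>1$. Independently, Candau-Tilh, Goldman and Merlet \cite{CGM} proved this for all continuous, increasing and unbounded functions of the Euclidean distance. For anisotropic costs they showed that maximizers exist.

These results play the role of the isoperimetric theorem. For the perimeter, Alexandrov's theorem says much more: even the critical points are balls, or finite unions of equal balls if one allows arbitrary sets of finite perimeter \cite{DM}. We prove the counterpart of this statement for \eqref{eq:sets}.

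As in \cite{BCT,CGM}, we also allow \emph{densities}, that is, elements of one of the classes
\[
\A_m=\Big\{\rho\in L^1(\R^N):\ 0\le\rho\le1,\ \int\rho=m\Big\},\qquad m>0.
\]
A plan $\pi\geq 0$ is \emph{admissible} for $\rho$ if $\pi_1=\rho$ and $\pi_2\le1-\rho$, and $\E(\rho)$ is the least cost of an admissible plan. Since $\E(\rho(\cdot/t))=t^{N+p}\E(\rho)$, the mass constraint can be absorbed into the dilation invariant quotient
\[
\Q(\rho)=\E(\rho)\Big(\int\rho\Big)^{-1-p/N}.
\]

\begin{defin}
A density $\rho$ is \emph{critical} if $\Q(\rho+t(\sigma-\rho))\le\Q(\rho)+o(t)$ as $t\downarrow0$, for every density $\sigma$. A measurable set $E$ with $0<|E|<\infty$ is \emph{stationary} if $\Q((\mathrm{Id}+tX)(E))\le\Q(E)+o(t)$ as $t\to0$, for every $X\in C_c^\infty(\R^N;\R^N)$.
\end{defin}

Thus we only ask that the energy does not increase to first order when we perturb and then restore the mass by a dilation. We call the sets $K_r(z)=z+rK$ \emph{Wulff shapes}.

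\begin{mainthm}
Let $N\ge1$ and $0<p<\infty$, and let $K$ be any bounded open convex set containing the origin. For a density $\rho$ with $\E(\rho)>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\rho$ is critical;
\item[(b)] $\rho=\chi_E$ for a stationary set $E$;
\item[(c)] $\rho=\chi_E$ with $E=K_r(z_1)\cup\dots\cup K_r(z_n)$, where the dilated shapes $K_{2^{1/N}r}(z_i)$ are pairwise disjoint.
\end{enumerate}
The $L^1$-local maximizers of $\E$, either in $\A_m$ or among sets of volume $m$, are exactly the Wulff shapes of volume $m$. In particular, these are the only maximizers.
\end{mainthm}

The assumption $\E(\rho)>0$ discards only the densities $\rho\le1/2$, which need not move at all. For the Euclidean norm and $p>1$, the last sentence is the main theorem of \cite{BCT}.

\begin{remark}
The proof shows that the positive critical values in $\A_m$ are exactly $n^{-p/N}\max_{\A_m}\E$, $n=1,2,\dots$. Theorem~\ref{thm:general} treats costs that are not powers. We do not treat $p=\infty$, nor the non-differentiable functions of the distance allowed in \cite{CGM}.
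\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects what we need about Kantorovich potentials $(\varphi,\psi)$, whose sum is the first variation of $\E$. Section~\ref{sec:HK} contains the main new tool, Theorem~\ref{thm:HK}. For a set $E$, it provides potentials such that
\[
\Big(1+\frac pN\Big)\E(E)\le|E|\,\sup_{\partial E}(\varphi+\psi).
\]
We proceed in three steps.
\begin{enumerate}
\item For smooth costs, we slice the subgraphs of $\varphi$ and $\psi$ into segments normal to their level sets, and compare the segments that an optimal plan pairs with each other.
\item We pass to arbitrary $K$ and $p$, keeping a measure that records these segments.
\item In the case of equality, this measure forces the level sets of $\psi$ to be concentric Wulff shapes.
\end{enumerate}
In Section~\ref{sec:critical} we show that critical points are cases of equality, and deduce the Main Theorem. Section~\ref{sec:general} deals with other costs.

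\medskip
The closest earlier results are those of \cite{BCT}, proved by reflection, and of \cite{CGM}, proved by rearranging the potentials. Both concern global maximizers and, to our knowledge, neither local maximizers nor critical points had been classified, even for the Euclidean norm. From \cite{CGM} we take the dual formulation, the use of inclusions between level sets of the two potentials, and the existence of a maximizer. The last of these is used only to show that Wulff shapes are indeed maximizers.

Combining a scaling identity with an inequality of Heintze--Karcher type \cite{HK} is the approach of Montiel and Ros \cite{MR} to Alexandrov's theorem. It was extended to rough sets and to anisotropic perimeters in \cite{DM,DKS}; smooth norms converging to an arbitrary one are considered in \cite{S}. The volume of a normal segment per unit of boundary area, denoted $F(0)$ below, appears in the work of Crasta and Malusa \cite{CM} and of Crasta and Fragal\`a \cite{CF}. For a different nonlocal problem, Bucur and Fragal\`a \cite{BF} classified measurable critical sets by moving planes.

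\subsection*{Notation}
We identify absolutely continuous measures with their densities. Euclidean balls are denoted by $B_r(x)$. We put $\overline K_r(z)=z+r\overline K$ and $K_0(z)=\emptyset$. For $r>0$,
\begin{equation}\label{eq:incl}
K_r(z)\subset K_{r'}(z')\iff\|z-z'\|+r\le r'.
\end{equation}
For an open set $V$, let $\delta_V(w)=\min\{\|b-w\|:b\notin V\}$. Given a density $\rho$, let $U$ be the largest open set on which $\rho=1$ a.e., and let $\partial\rho=\spt\rho\setminus U$. Then $\partial U\subset\partial\rho$, and for a set, $\partial\rho$ is the measure-theoretic boundary $\spt D\chi_E$. For a pair $(x,y)$ we always write $d=\|y-x\|$.

\section{Preliminary results}\label{sec:prelim}

In this section and the next, $\E$ is defined with the cost $c(v)=h(\|v\|)$, where
\begin{equation}\label{eq:h}
h\in C([0,\infty))\cap C^1((0,\infty)),\qquad h(0)=0,\qquad h'>0\text{ on }(0,\infty),\qquad h(\infty)=\infty.
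\end{equation}

\subsection{The dual problem}
A pair $(\varphi,\psi)$ of non-negative, bounded, integrable Borel functions is \emph{feasible} if $\varphi(x)-\psi(y)\le c(y-x)$ for all $x,y$. Integrating against an admissible plan gives, for every density $\sigma$,
\begin{equation}\label{eq:weak}
\E(\sigma)\ge\D_\sigma(\varphi,\psi):=\int\sigma\varphi-\int(1-\sigma)\psi.
\end{equation}
A feasible pair is \emph{conjugate} if
\begin{equation}\label{eq:conj}
\varphi(x)=\inf_y\{\psi(y)+c(y-x)\},\qquad\psi(y)=\sup_x\{\varphi(x)-c(y-x)\}.
\end{equation}
It is a pair of \emph{potentials} for $\rho$ if, in addition, $\D_\rho(\varphi,\psi)=\E(\rho)$. We then write $u=\varphi+\psi$, and \eqref{eq:weak} becomes
\begin{equation}\label{eq:subgrad}
\E(\sigma)\ge\E(\rho)+\int u\,(\sigma-\rho).
\end{equation}
The following duality is essentially that of \cite{CGM}. We include a proof that covers unbounded supports.

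\begin{lemma}\label{lem:dual}
Let $\rho\in\A_m$, and fix $R$ with $|K_R(0)|>2m$. Optimal plans and potentials exist, and any choice of them has the following properties.
\begin{enumerate}
\item[(i)] $\varphi(x)-\psi(y)=h(d)$ on $\spt\pi$, and $\pi_2=1-\rho$ a.e.\ on $\{\psi>0\}$. In particular, $|\{\psi>0\}|\le2m$.
\item[(ii)] $0\le\varphi\le\psi\le h(R)$, and $d\le R$ on $\spt\pi$. The extrema in \eqref{eq:conj} may be restricted to $d\le R$. Both potentials vanish at infinity, and inherit the modulus of continuity of $c$ on a bounded set depending only on $R$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first any conjugate pair with $|\{\psi>0\}|\le2m$. Each $K_R(x)$ contains a zero of $\psi$, so $\varphi\le h(R)$. The claims about $\varphi$ and $\psi$ in (ii) follow from \eqref{eq:conj}; the decay is a consequence of uniform continuity and integrability. Also, $\varphi(x)-\psi(y)=h(d)$ forces $d\le R$.

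Moving mass within the cubes of a grid of volume $2m$ shows that $\E(\rho)<\infty$. On the convex set of plans of finite cost with $\pi_1=\rho$, consider
\[
\int\big(c(y-x)+\psi(y)\big)\dd\pi-\int(1-\rho)\psi,\qquad 0\le\psi\in C_c(\R^N).
\]
This is affine in each variable, and it has narrowly compact sublevel sets in $\pi$. For such a function, the minimum over $\pi$ of the supremum over $\psi$ is attained, and the two operations can be exchanged (the lopsided minimax theorem, \cite[Chapter~6]{AE}). Hence an optimal plan exists, and $\E(\rho)$ is the supremum of $\D_\rho$ over feasible pairs.

For a feasible pair,
\[
\D_\rho(\varphi,\psi)=\int_0^\infty\Big(\int_{\{\varphi>s\}}\rho-\int_{\{\psi>s\}}(1-\rho)\Big)\dd s,
\]
and the integrand is at most $2m-|\{\psi>s\}|$. Let $s_0\ge 0$ be the least level with $|\{\psi>s_0\}|\le2m$. Then $((\varphi-s_0)_+,(\psi-s_0)_+)$ is feasible and does at least as well. Applying the two formulas in \eqref{eq:conj} in turn raises $\varphi$, lowers $\psi$, and produces a conjugate pair. By the first paragraph, we obtain a uniformly bounded and equicontinuous maximizing sequence of conjugate pairs. A locally uniform limit is conjugate, and it is optimal by Fatou's lemma.

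Finally, (i) expresses equality in \eqref{eq:weak}, and (ii) follows from the first paragraph.
\end{proof}

\subsection{Stability}
\begin{lemma}\label{lem:stab}
Let $\rho_n\to\rho$ in $L^1$, $K^n\to K$ in the Hausdorff distance, and $h_n\to h$ locally uniformly. Let $\pi^n$ and $(\varphi_n,\psi_n)$ be optimal plans and potentials for the data $(\rho_n,K^n,h_n)$. Along a subsequence, $\pi^n$ converges narrowly to an optimal plan for $(\rho,K,h)$, the pairs $(\varphi_n,\psi_n)$ converge uniformly and in $L^1$ to potentials, and the energies converge.
\end{lemma}

\begin{proof}
The same $R$ works for all large $n$. Thus the plans are tight, and the potentials are uniformly bounded and equicontinuous. Since
\[
|\{\psi_n>0\}\setminus B_r(0)|\le\int_{\R^N\setminus B_r(0)}(\rho_n+\pi^n_2),
\]
the potentials are small at infinity, both in $L^1$ and in $L^\infty$, uniformly in $n$. Hence subsequential limits $\pi$ and $(\varphi,\psi)$ exist in the stated sense. The plan is admissible, the pair is conjugate, and $\int c\dd\pi=\D_\rho(\varphi,\psi)$. By \eqref{eq:weak}, both are optimal.
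\end{proof}

\section{A Heintze--Karcher inequality}\label{sec:HK}

\begin{theorem}\label{thm:HK}
Assume \eqref{eq:h}, and let $\rho\in\A_m$. There are an optimal plan $\pi$ and potentials $(\varphi,\psi)$ such that
\begin{equation}\label{eq:HK}
\E(\rho)+\frac1N\int_{\{d>0\}}d\,h'(d)\dd\pi\le\lambda m,\qquad\text{where }\lambda=\sup_{\partial\rho}u.
\end{equation}
Suppose that equality holds and $\lambda>0$. Then $\rho$ is the characteristic function of an at most countable union of shapes $D_i=K_{r_i}(z_i)$, and the shapes $G_i=K_{2^{1/N}r_i}(z_i)$ are the distinct components of $\{\psi>0\}$. Moreover, $\pi$ carries $D_i$ onto $G_i\setminus D_i$, and $u=\lambda$ on $\partial D_i$.
\end{theorem}

We first introduce the objects used in the proof. Fix an optimal plan and potentials. For $f\in\{\varphi,\psi\}$, put
\[
\underline f(w)=\min\{f(w'):w'\in\overline K_{\delta_U(w)}(w)\}.
\]
This function is continuous, satisfies $\underline f\le f$, and equals $f$ outside $U$. If $w\in U$, then $\overline K_{\delta_U(w)}(w)$ meets $\partial U$. Therefore
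\begin{equation}\label{eq:under}
\uphi+\upsi\le\lambda\quad\text{on }\spt\rho.
\end{equation}
It is thus enough to show that the \emph{deficit}
\[
\Delta=\int\rho\,(\uphi+\upsi)-\E(\rho)-\frac1N\int_{\{d>0\}}d\,h'(d)\dd\pi
\]
is non-negative. Since $\E(\rho)=\D_\rho(\varphi,\psi)$ and $\rho=1$ on $U$,
\begin{equation}\label{eq:deficit}
\Delta=\int\upsi-\int(\varphi-\uphi)-\frac1N\int_{\{d>0\}}d\,h'(d)\dd\pi.
\end{equation}

\begin{defin}
A \emph{needle} is a triple $(x,y,z)$ with $x=z+\tau k$ and $y=z+Lk$, for some $k\in\partial K$ and $0\le\tau\le L$, such that
\[
y\notin U,\qquad\varphi(x)-\psi(y)=h(d),\qquad K_\tau(z)\subset U,\qquad\varphi\ge\varphi(x)\text{ on }\overline K_\tau(z).
\]
Here $d=L-\tau$. The \emph{level} of the needle is $\psi(y)$.
\end{defin}

Needles form a closed set. By feasibility, a needle of level $s$ satisfies
\begin{equation}\label{eq:barrier}
\psi(w)\ge s+h(d)-h\big((\|w-z\|-\tau)_+\big)\qquad\text{for all }w\in\R^N.
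\end{equation}
If $d>0$, this gives $K_L(z)\subset\{\psi>s\}$, and hence $L\le R$. To a measure $\Pi$ on needles we associate the measure $\Cone$ on $\R^N\times\R$ given by
\begin{equation}\label{eq:cone}
\int\Theta\dd\Cone=\int_{\{d>0\}}h'(d)\int_0^L\Theta\big(y-tk,\psi(y)\big)\Big(1-\frac tL\Big)^{N-1}\dd t\dd\Pi.
\end{equation}
Points of $\R^N\times\R$ are denoted by $(w,s)$, and we set $\mathcal O=\{(w,s):0<s<\upsi(w)\}$.

\subsection{Smooth costs}
The argument reduces to a one-dimensional estimate.

\begin{lemma}\label{lem:1D}
Let $\tau\ge0$, $d>0$ and $L=\tau+d\le R$. Let $\kappa_1,\dots,\kappa_{N-1}$ satisfy $1+d\kappa_i>0$ and $\tau\kappa_i\le1$. Put
\[
J(t)=\prod_i(1+t\kappa_i),\qquad F(t)=\frac1{J(t)}\int_{-\tau}^tJ,\qquad e=F(d)-F(0)-\frac dN.
\]
Then $J(d-t)/J(d)\ge(1-t/L)^{N-1}$ on $[0,L]$, and $e\ge0$. If $d\ge d_0>0$ and $0<\eps\le1/2$, then
\[
F(d)-L/N\le Ce+2\eps R,\qquad C=C(N,R,d_0,\eps).
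\]
\end{lemma}

\begin{proof}
For $N=1$ we have $J=1$ and $F(t)=\tau+t$, so let $N\ge2$. Each factor of $J(d-t)/J(d)$ is affine in $t$, equals $1$ at $t=0$, and is non-negative at $t=L$. This gives the first claim.

For $t\in[0,d]$, let $\mu(t)$ be the average of the numbers $\kappa_i/(1+t\kappa_i)$, and let $a(t)=(\tau+t)\mu(t)\le1$. By the arithmetic-geometric mean inequality, $J(t-v)/J(t)\le(1-v\mu)^{N-1}$ for $0\le v\le\tau+t$. Hence
\begin{equation}\label{eq:F}
F\le\frac{1-(1-a)^N}{N\mu}\qquad\text{wherever }\mu>0.
\end{equation}
As $F'=1-(N-1)\mu F$, we obtain
\[
F'\ge\frac1N+\frac{N-1}N(1-a_+)^N\qquad\text{on }[0,d],
\]
whatever the sign of $\mu$. Thus $e\ge0$.

If $a\le1-\eps$ on $[0,d]$, then $e\ge d_0\eps^N/2$, and so
\[
F(d)-L/N\le e+F(0)\le e+R(1+R/d_0)^{N-1}\le Ce.
\]
Otherwise $a(t)>1-\eps$ for some $t$, and \eqref{eq:F} gives $F(t)\le(1+2\eps)(\tau+t)/N$. Since $F'\ge1/N$, we have $F(d)\le F(t)+(d-t)/N+e$, and the claim follows.
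\end{proof}

We call the cost \emph{smooth} if $\partial K$ is smooth with positive Gauss curvature, $h\in C^2([0,\infty))$, and $h'(0)=h''(0)=0$. In that case $c\in C^2(\R^N)$.

\begin{prop}\label{prop:smooth}
For a smooth cost, $\Delta\ge0$, and there is a measure $\Pi$ on needles whose $(x,y)$-marginal is $\pi$ and for which $\Cone\le\Leb^{N+1}$. Moreover, let $0\le\Theta\le1$ be a Borel function that vanishes outside $\mathcal O$, and on $[z,y]\times\{\psi(y)\}$ for every needle with $d<d_0$. Then, for $0<\eps\le1/2$,
\begin{equation}\label{eq:fill}
\int\Theta\dd\Leb^{N+1}\le\int\Theta\dd\Cone+C(N,R,d_0,\eps)\,\Delta+2\eps Rm\max_{[d_0,R]}h'.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: calculus on level sets.}
By \eqref{eq:conj}, $\varphi$ is locally semiconcave and $\psi$ is locally semiconvex. Let $f\in\{\varphi,\psi\}$. By Alexandrov's differentiability theorem \cite[Theorem~14.25]{V}, at almost every point $f$ has a second order Taylor expansion and $\nabla f$ is differentiable with derivative $D^2f$. We call such points \emph{regular}.

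Let $H$ be the support function of $K$. At a regular point with $\nabla f\ne0$, put $k_f=\nabla H(-\nabla f)\in\partial K$. The hyperplane $T=(\nabla f)^\perp$ is tangent to $\partial K$ at $k_f$, and the Hessian of the gauge at $k_f$ defines a scalar product $\langle\cdot,\cdot\rangle$ on $T$. The differential of $k_f$ takes values in $T$; let $S_f$ be its restriction to $T$. Differentiating the identity $-\nabla f=H(-\nabla f)\,(\nabla\|\cdot\|)(k_f)$ yields
\begin{equation}\label{eq:shape}
H(-\nabla f)\,\langle S_f\xi,\zeta\rangle=-D^2f(\xi,\zeta),\qquad\xi,\zeta\in T.
\end{equation}
In particular, $S_f$ is self-adjoint. Using a basis of $T$ completed by $k_f$, one finds that
\begin{equation}\label{eq:jac}
\Xi_f(x,t)=\big(x-tk_f(x),f(x)\big)\quad\text{has Jacobian}\quad H(-\nabla f)\,|\det(I-tS_f)|.
\end{equation}
Up to a null set, the regular points with $\nabla f\ne0$ form a countable union of Borel sets on which $k_f$ is Lipschitz. The area formula applies to $\Xi_f$ over this union \cite[3.1.8, 3.2.5]{F}.

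\medskip
\emph{Step 2: comparison of curvatures.}
Both marginals of $\pi$ are absolutely continuous. So for $\pi$-a.e.\ $(x,y)$, the point $x$ is regular for $\varphi$ and $y$ is regular for $\psi$. Take such a pair in $\spt\pi$ with $d>0$, and write $y-x=dk$. The function $\varphi(x')-\psi(y')-c(y'-x')$ is maximal at $(x,y)$. The first order condition gives
\[
k_\varphi(x)=k_\psi(y)=k,\qquad H(-\nabla\varphi(x))=H(-\nabla\psi(y))=h'(d).
\]
Write $S=S_\varphi(x)$ and $S'=S_\psi(y)$. By \eqref{eq:shape}, the second order condition in directions of $T$ reads
\[
\langle S'\zeta,\zeta\rangle\le\langle S\xi,\xi\rangle+d^{-1}\langle\zeta-\xi,\zeta-\xi\rangle,\qquad\xi,\zeta\in T.
\]
Let $\kappa_i$ be the eigenvalues of $S$. Taking an eigenvector for $\xi$ and $\zeta=\eps\xi$ with $\eps>0$ small, we see that $1+d\kappa_i>0$. Taking $\zeta=(I+dS)\xi$ then gives
\begin{equation}\label{eq:riccati}
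S'\le S(I+dS)^{-1}.
\end{equation}

Let $\tau=\tau(x)$ be the largest $t\ge0$ with $K_t(x-tk)\subset U\cap\{\varphi\ge\varphi(x)\}$, and put $z=x-\tau k$. For pairs with $d=0$, put $z=x$. Since $\pi_2=0$ on $U$, the triple $(x,y,z)$ is a needle. We let $\Pi$ be the image of $\pi$ under $(x,y)\mapsto(x,y,z)$.

If $\tau>0$, then $x$ minimizes $\varphi$ on $\partial K_\tau(z)$, and the second order condition gives $\tau\kappa_i\le1$. Thus Lemma~\ref{lem:1D} applies, and we use its notation. By \eqref{eq:riccati}, for $0\le t<L$,
\begin{equation}\label{eq:det}
I-tS'\ge(I+(d-t)S)(I+dS)^{-1}>0,\qquad\text{so}\qquad\det(I-tS')\ge\frac{J(d-t)}{J(d)}.
\end{equation}

\medskip
\emph{Step 3: the segments of $\varphi$ cover.}
Let $\uphi(w)<s<\varphi(w)$. Put $t=\delta_{\{\varphi>s\}}(w)$, and choose $x$ with $\varphi(x)=s$ and $\|x-w\|=t$. We have $0<t<\delta_U(w)$, so $x\in U$ and $K_t(w)\subset U\cap\{\varphi>s\}$.

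At regular points of $U$ the gradient of $\varphi$ is non-zero, because each point of $U$ is paired in $\spt\pi$ with a point outside $U$. By Lemma~\ref{lem:null} in the appendix, for almost every $(w,s)$ the point $x$ lies in one of the Lipschitz pieces of Step~1. Since $x$ minimizes $\varphi$ on $\overline K_t(w)$, we then have $k_\varphi(x)=(x-w)/t$ and $t\le\tau(x)$. In other words, $(w,s)=\Xi_\varphi(x,t)$. By \eqref{eq:jac}, and since $\rho=1$ on $U$,
\begin{equation}\label{eq:cover}
\int(\varphi-\uphi)\le\int_UH(-\nabla\varphi)\int_0^{\tau(x)}\det(I-tS_\varphi)\dd t\dd x\le\int_{\{d>0\}}h'(d)F(0)\dd\pi.
\end{equation}

\medskip
\emph{Step 4: the segments of $\psi$ do not overlap.}
For a regular point $y\notin U$ with $\nabla\psi(y)\ne0$, let $L_\psi(y)$ be the supremum of those $t\geq 0$ for which $K_t(y-tk_\psi(y))\subset\{\psi>\psi(y)\}$. Suppose that $0<t<L_\psi(y)$ and $(w,s)=\Xi_\psi(y,t)$. By strict convexity of $K$, the point $y$ is the only one in $\overline K_t(w)$ at which $\psi\le s$. Hence $(w,s)$ determines $(y,t)$. Also $\delta_U(w)\le t$, so $0\le s\le\upsi(w)$.

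Define $\M$ by \eqref{eq:cone}, with $J(d-t)/J(d)$ in place of $(1-t/L)^{N-1}$. Its total mass is $|\M|=\int_{\{d>0\}}h'(d)F(d)\dd\pi$. By \eqref{eq:barrier} we have $L\le L_\psi(y)$, and $\pi_2\le\chi_{\R^N\setminus U}$. So Lemma~\ref{lem:1D}, \eqref{eq:det} and the area formula for the injective map $\Xi_\psi$ give
\[
\Cone\le\M\le\chi_{\{0\le s\le\upsi(w)\}}\Leb^{N+1}.
\]
Inserting \eqref{eq:cover} into \eqref{eq:deficit}, we arrive at
\begin{equation}\label{eq:remainders}
\Delta\ge\Big(\int\upsi-|\M|\Big)+\int_{\{d>0\}}h'(d)\,e\dd\pi,
\end{equation}
where both terms are non-negative. Finally, for $\Theta$ as in the statement,
\[
\int\Theta\dd\Leb^{N+1}-\int\Theta\dd\Cone\le\Big(\int\upsi-|\M|\Big)+\int_{\{d\ge d_0\}}h'(d)\Big(F(d)-\frac LN\Big)\dd\pi.
\]
Now \eqref{eq:fill} follows from \eqref{eq:remainders} and the last part of Lemma~\ref{lem:1D}.
\end{proof}

\subsection{Removing the smoothness}
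\begin{prop}\label{prop:limit}
Under \eqref{eq:h}, for any $K$ and $\rho$, there are an optimal plan $\pi$, potentials, and a measure $\Pi$ on needles with $(x,y)$-marginal $\pi$, such that $\Delta\ge0$ and $\Cone\le\Leb^{N+1}$. If $\Delta=0$, then $\Cone=\Leb^{N+1}$ on $\mathcal O$.
\end{prop}

\begin{proof}
Choose smooth costs with $K^n\to K$, $h_n\to h$ locally uniformly on $[0,\infty)$, and $h_n'\to h'$ locally uniformly on $(0,\infty)$. Keep $\rho$ fixed, apply Proposition~\ref{prop:smooth}, and pass to the subsequence given by Lemma~\ref{lem:stab}. The ratio of the gauges tends to $1$ uniformly, so $\uphi_n\to\uphi$ and $\upsi_n\to\upsi$ uniformly. The measures $\Pi_n$ are tight, because $\tau_n,d_n\le R$. Let $\Pi$ be a narrow limit. The conditions defining a needle pass to the limit, so $\Pi$ is concentrated on needles.

Insert a continuous cutoff in $d$, vanishing near $0$, into $\int d\,h'(d)\dd\pi$ and into \eqref{eq:cone} with $0\le\Theta\in C_c$. The resulting integrals converge as $n\to\infty$. Letting the cutoff increase to $1$, we obtain
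\[
\Cone\le\Leb^{N+1}\qquad\text{and}\qquad0\le\limsup_n\Delta_n\le\Delta.
\]

Suppose now that $\Delta=0$, so that $\Delta_n\to0$. Let $\Theta\in C_c(\mathcal O)$ with $0\le\Theta\le1$. There is $\beta>0$ such that $\upsi_n(w)\ge s+\beta$ on $\spt\Theta$ for all large $n$. If $w$ lies on the segment $[z,y]$ of a needle, then $\overline K_{\delta_U(w)}(w)$ contains a point $w'$ with $\|y-w'\|\le d$. Indeed, take $w'=w$ if $w\in[x,y]$, and $w'=x$ if $w\in[z,x]$. The same holds for the approximating problems. By equicontinuity, there is therefore $d_0>0$, independent of $n$, such that $\Theta$ vanishes along all needles with $d<d_0$.

We may thus apply \eqref{eq:fill}, let $n\to\infty$, and then let $\eps\to0$. This gives $\int\Theta\dd\Leb^{N+1}\le\int\Theta\dd\Cone$.
\end{proof}

Together with \eqref{eq:under}, this proves \eqref{eq:HK}.

\subsection{The case of equality}
We keep the objects of Proposition~\ref{prop:limit}, and assume equality in \eqref{eq:HK} with $\lambda>0$. Then $\Delta=0$ and
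\begin{equation}\label{eq:lambda}
\uphi+\upsi=\lambda\qquad\rho\text{-a.e.}
\end{equation}
We will also use that, for $\pi$-a.e.\ pair with $d>0$,
\begin{equation}\label{eq:exit}
K_d(x)\subset\{\psi>\psi(y)\}\qquad\text{and}\qquad K_d(x)\not\subset U.
\end{equation}
The inclusion follows from feasibility and Lemma~\ref{lem:dual}(i). For the second claim, note that $U$ has Lebesgue density zero at $\pi_2$-a.e.\ $y$, whereas the convex set $K_d(x)$ has positive density at its boundary point $y$.

\begin{lemma}\label{lem:levels}
\textup{(i)} For $\Pi$-a.e.\ needle with $d>0$, the shape $K_L(z)$ is a component of $\{\psi>\psi(y)\}$.

\textup{(ii)} For every $s\ge0$, each component $V\not\subset U$ of $\{\psi>s\}$ equals $K_L(z)$ for some needle of level $s$ with $d>0$.
\end{lemma}

\begin{proof}
For a needle with $d>0$, let $\Gamma$ be the law of $z+a(y-z)$, where $a$ has density $Na^{N-1}$ on $[0,1]$. Let $\nu=N^{-1}Lh'(d)\chi_{\{d>0\}}\Pi$. The measure $\Cone\le\Leb^{N+1}$ is concentrated on the subgraph of $\psi$. Hence $\nu$ is finite, and the level has an absolutely continuous distribution under $\nu$. Disintegrate $\nu=\int_0^\infty\nu_s\dd s$ with respect to the level. By Proposition~\ref{prop:limit}, for a.e.\ $s>0$ the measure $\nu_s$ is finite and
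\begin{equation}\label{eq:slice}
\int\Gamma\dd\nu_s\le\Leb^N,\qquad\text{with equality on }\{\upsi>s\}.
\end{equation}

Fix such an $s$ and a component $V\not\subset U$ of $\{\psi>s\}$. Note that $V$ is bounded. Choose $w_0\in V\setminus U$ and $\theta\in(0,1)$ with $(1-\theta)R<\delta_V(w_0)$. Let $z_0$ maximize the Lipschitz function
\[
g=\delta_V-\theta\delta_U
\]
on $\overline V$, and put $L_0=\delta_V(z_0)$. Since $g(z_0)\ge\delta_V(w_0)$ and $\delta_U\le R$, we have $L_0>\delta_U(z_0)$. Hence $\upsi(z_0)>s$, and equality holds in \eqref{eq:slice} on $K_\eps(z_0)\subset V$ for small $\eps$.

Suppose that a needle of level $s$ with $d>0$ passes through a point $w=z+a(y-z)\in K_\eps(z_0)$. Then $K_L(z)\subset V$ and $y\notin V$, so $\delta_V(z)=L$ and $\delta_V(w)=(1-a)L$. Moreover $\delta_U(z)\le\delta_U(w)+aL$. It follows that
\[
(1-\theta)aL\le g(z)-g(w)\le g(z_0)-g(w)\le C\eps,
\]
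with $C$ independent of $\eps$ and of the needle. Consequently $|z-z_0|\le C\eps$, $L\ge L_0/2$, and $\Gamma(K_\eps(z_0))\le C\eps^N$. If $z=z_0$, then $L=L_0$ and $\Gamma(K_\eps(z_0))=(\eps/L_0)^N$. Thus \eqref{eq:slice} gives
\[
|K|\eps^N\le(\eps/L_0)^N\nu_s(\{z=z_0\})+C\eps^N\nu_s(\{0<|z-z_0|\le C\eps\}).
\]
Dividing by $\eps^N$ and letting $\eps\to0$, we find that $\nu_s(\{z=z_0\})\ge|K_{L_0}(z_0)|$.

The measure $\int_{\{z=z_0\}}\Gamma\dd\nu_s$ is concentrated on $K_{L_0}(z_0)$ and is at most $\Leb^N$. By the last inequality, it equals $\Leb^N$ there. So the endpoints $y$ of these needles are dense in $\partial K_{L_0}(z_0)$. Hence $\psi=s$ on this boundary, and $V=K_{L_0}(z_0)$. By \eqref{eq:slice}, no room is left in $V$ for other needles: $\nu_s$-a.e.\ needle with $z\in V$ has $z=z_0$.

This proves (ii) for a.e.\ $s$. It also proves (i), because $K_L(z)\supset K_d(x)$ is not contained in $U$ for $\nu$-a.e.\ needle, by \eqref{eq:exit}.

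For an arbitrary $s\ge0$, choose $w_0\in V\setminus U$ and levels $s_j\downarrow s$ for which (ii) holds. The components of $\{\psi>s_j\}$ containing $w_0$ increase to $V$. The corresponding needles stay bounded, and any limit is a needle of level $s$ with $K_L(z)=V$. It has $d>0$, since otherwise $V=K_\tau(z)\subset U$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:HK}]
Let $G$ be a component of $\{\psi>0\}$. If $G\subset U$, all the mass in $G$ would have to move, and \eqref{eq:exit} would give $K_d(x)\subset G\subset U$, a contradiction. So $G=K_{L_0}(z_0)$ by Lemma~\ref{lem:levels}.

\medskip
\emph{Step 1: the level sets are concentric.}
Let $V_s$ be the component of $\{\psi>s\}$ containing $z_0$, or the empty set if there is none. Since $V_s=\bigcup_{s'>s}V_{s'}$, the levels with $V_s\not\subset U$ form an interval $[0,s^*)$. For these levels, $V_s=K_{L(s)}(z(s))$ comes from a needle with parameters $\tau(s)$ and $d(s)$.

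Fix $s_1<s^*$ and $w_0\in V_{s_1}\setminus U$. Choose $d_1>0$ such that $V_{s_1}$ contains $K_{d_1}(w_0)$ and $K_{d_1}(z_0)$. For $s\le s_1$, \eqref{eq:incl} and $w_0\notin K_{\tau(s)}(z(s))$ give
\[
d(s)\ge d_1,\qquad\|z_0-z(s)\|\le L(s)-d_1.
\]
Put
\[
\ell_s(s')=\tau(s)+h^{-1}\big(h(d(s))+s-s'\big).
\]
Then $\ell_s(s)=L(s)$. The function $\ell_s$ is $C^1$ near $s$, with a neighborhood and a Lipschitz constant that are uniform in $s\le s_1$. By \eqref{eq:barrier}, the shape $K_{\ell_s(s')}(z(s))$ lies in $\{\psi>s'\}$. For $s'$ near $s$ it contains $z_0$, and so it lies in $V_{s'}$. By \eqref{eq:incl},
\begin{equation}\label{eq:centers}
\|z(s)-z(s')\|\le L(s')-\ell_s(s')
\end{equation}
whenever $s,s'\in[0,s_1]$ are close enough. Using this also with $s$ and $s'$ exchanged, we see that $L$, and then $z$, are Lipschitz on $[0,s_1]$.

Let $s\in(0,s_1)$ be a point of differentiability of $L$. As a function of $s'$, the right side of \eqref{eq:centers} is non-negative and vanishes at $s$, so it is $o(|s'-s|)$. Hence $z'(s)=0$ for a.e.\ $s$, and $z(s)=z_0$ on $[0,s^*)$.

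Since $\psi=s$ on $\partial V_s$, the continuous function $L$ is strictly decreasing. Let $r=\lim_{s\uparrow s^*}L(s)$ and $D=K_r(z_0)$. On the shell $A=G\setminus\overline K_r(z_0)$, the potential $\psi$ is a strictly decreasing function of $\|\cdot-z_0\|$ with values in $(0,s^*)$.

\medskip
\emph{Step 2: $\rho=\chi_D$ on $G$.}
Letting $s\uparrow s^*$ along a sequence, we obtain a needle of level $s^*$ with $z=z_0$ and $L=r$. If it has $d=0$, then $D\subset U$ by the definition of a needle. If it has $d>0$, then $D\subset V_{s^*}\subset U$. In both cases $\rho=1$ on $D$.

Suppose that a needle as in Lemma~\ref{lem:levels}(i) has $x\in A$. Its level $s$ satisfies $s<\psi(x)<s^*$, so $x\in V_s$ and $K_L(z)=V_s$. Thus $z=z_0$ and $\tau>r$. But then $K_\tau(z_0)\subset U$ contains $V_{s'}$ for some $s'<s^*$, which is impossible.

So the mass in $A$ does not move. For $\rho$-a.e.\ $x\in A$ we therefore have $(x,x)\in\spt\pi$, whence $x\notin U$ and $\varphi(x)=\psi(x)$. By \eqref{eq:lambda}, $\psi(x)=\lambda/2$. Since $A\cap\{\psi=\lambda/2\}$ is a null set, $\rho=0$ a.e.\ in $A$.

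\medskip
\emph{Step 3: conclusion.}
On $\{\psi=0\}$ we have $u=0<\lambda$, so $\rho=0$ a.e.\ there by \eqref{eq:lambda}. Hence $\rho=\sum_i\chi_{D_i}$, with one shape $D_i$ for each component $G_i$. By \eqref{eq:exit}, the mass of $D_i$ is sent into $\overline{G_i}$. By Lemma~\ref{lem:dual}(i), the shell $G_i\setminus D_i$ is completely filled. Thus $|G_i|=2|D_i|$, and $\pi$ carries $D_i$ onto this shell.

Finally, \eqref{eq:lambda} holds everywhere in $U$ by continuity. At the center $z_i$, where $\delta_U=r_i$, it gives $u\ge\lambda$ on $\overline{D_i}$. As $\partial D_i\subset\partial\rho$, we conclude that $u=\lambda$ on $\partial D_i$.
\end{proof}

\section{Critical points of $\E$}\label{sec:critical}

In this section $h(t)=t^p$. For $\rho\in\A_m$, put
\[
\lambda_\rho=\Big(1+\frac pN\Big)\frac{\E(\rho)}m.
\]
Then \eqref{eq:HK} says that $\lambda_\rho\le\lambda$. If $\int(\rho_t-\rho)=O(t)$, the condition $\Q(\rho_t)\le\Q(\rho)+o(t)$ is equivalent to
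\begin{equation}\label{eq:crit}
\E(\rho_t)\le\E(\rho)+\lambda_\rho\int(\rho_t-\rho)+o(t).
\end{equation}

\subsection{The first variation}
\begin{lemma}\label{lem:EL}
If $\rho$ is critical, or if $\rho=\chi_E$ with $E$ stationary, then all potentials for $\rho$ satisfy $u\le\lambda_\rho$ on $\partial\rho$.
\end{lemma}

\begin{proof}
If $\rho$ is critical, \eqref{eq:subgrad} and \eqref{eq:crit} give $\int(u-\lambda_\rho)(\sigma-\rho)\le0$ for every density $\sigma$. So $\rho=1$ a.e.\ on the open set $\{u>\lambda_\rho\}$, which is therefore contained in $U$.

Now let $E$ be stationary, and put
\[
q=(\varphi-\lambda_\rho)\chi_E-\psi\chi_{\R^N\setminus E}=(u-\lambda_\rho)\chi_E-\psi.
\]
We show that $q$ has a continuous representative. Fix $\omega\in C_c^\infty(B_1(0))$ with $\omega\ge0$ and $\int\omega=1$. For $b\in\R^N$ and $r\le1$, let
\[
X(x)=(x-b)\,\omega\Big(\frac{x-b}r\Big),\qquad\Phi_t=\mathrm{Id}+tX,\qquad E_t=\Phi_t(E).
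\]
For small $t$, let $\pi^t$ be the image under $\Phi_t^{-1}\times\Phi_t^{-1}$ of an optimal plan for $E_t$. With $j_t=\det D\Phi_t$, its marginals satisfy $\pi^t_1=j_t\chi_E$ and $\pi^t_2\le j_t(1-\chi_E)$. By Lemma~\ref{lem:dual}, $|y-x|\le C$ on its support. Here and below, $C$ does not depend on $b$, $r$ or $t$.

Put $\alpha=\min\{p,1\}$. Since $|X(y)-X(x)|\le C\min\{|y-x|,r\}$, we have on the support of $\pi^t$
\[
\big|c(\Phi_t(y)-\Phi_t(x))-c(y-x)\big|\le C|t|\,|y-x|^{p-1}\min\{|y-x|,r\}\le C|t|r^\alpha.
\]
The left side vanishes unless $x$ or $y$ lies in $B_r(b)$, and such pairs have $\pi^t$-measure at most $Cr^N$. Using the feasibility of $(\varphi,\psi)$, we get
\[
\E(E_t)-\lambda_\rho|E_t|\ge\int c(y-x)\dd\pi^t-\lambda_\rho|E_t|-C|t|r^{N+\alpha}\ge\int q\,j_t-C|t|r^{N+\alpha}.
\]
Now $\int q=\E(E)-\lambda_\rho|E|$ and $j_t=1+t\dv X+O(t^2)$. Comparing with \eqref{eq:crit} for both signs of $t$ gives
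\[
\Big|\int q\dv X\Big|\le Cr^{N+\alpha}.
\]
The mollifications $q_r(b)=r^{-N}\int q(x)\,\omega((x-b)/r)\dd x$ satisfy $\partial_rq_r(b)=-r^{-N-1}\int q\dv X$. Thus $|\partial_rq_r|\le Cr^{\alpha-1}$, and $q_r$ converges uniformly as $r\to0$. This proves the claim.

It follows that $\chi_E$ has a continuous representative on the open set $\{u\ne\lambda_\rho\}$. It is then locally constant a.e.\ in this set, which consequently does not meet $\partial\rho$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $D=K_r(z)$ and $G=K_{2^{1/N}r}(z)$. Suppose that $\rho=\chi_D$ on $G$ and that an optimal plan for $\rho$ carries $D$ onto $G\setminus D$. Suppose also that a pair of potentials has $\psi=0$ on $\partial G$ and $u$ constant on $\partial D$. Then this constant is $(1+p/N)\E(D)/|D|$.
\end{lemma}

\begin{proof}
If $x\in G$ and $y\notin G$, the segment $[x,y]$ meets $\partial G$, and so $\varphi(x)\le c(y-x)$. Hence $(\varphi\chi_G,\psi\chi_G)$ is feasible. For $t$ near $1$, \eqref{eq:weak} gives
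\[
t^{N+p}\E(D)=\E(K_{tr}(z))\ge\int_{K_{tr}(z)}u-\int_G\psi.
\]
At $t=1$ the right side is the cost of an admissible plan for $D$, by Lemma~\ref{lem:dual}(i). So equality holds at $t=1$, and the derivatives of the two sides agree there.
\end{proof}

\subsection{The only critical points are unions of Wulff shapes}
\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: each of \textup{(a)} and \textup{(b)} implies \textup{(c)}.}
Take the plan and the potentials of Theorem~\ref{thm:HK}. That theorem gives $0<\lambda_\rho\le\lambda$, and Lemma~\ref{lem:EL} gives $\lambda\le\lambda_\rho$. We are therefore in the case of equality. By Lemma~\ref{lem:mult} and scaling,
\[
\lambda=\Big(1+\frac pN\Big)\frac{\E(D_i)}{|D_i|}=\Big(1+\frac pN\Big)\frac{\E(K)}{|K|}\,r_i^p
\]
for every $i$. So all the radii are equal, and there are finitely many shapes.

\medskip
\emph{Step 2: the energy of the sets in \textup{(c)}.}
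Let $D=K_r(z)$ and $G=K_{2^{1/N}r}(z)$. Let $\gamma$ be an optimal coupling, for the cost $h(b-a)$, between the distributions of $\|\cdot-z\|$ on $D$ and on $G\setminus D$. For any admissible plan for $D$ we have $\|y-x\|\ge\|y-z\|-\|x-z\|\ge0$. Moreover, the distribution of $\|y-z\|$ stochastically dominates the one on $G\setminus D$. So the cost of the plan is at least that of $\gamma$.

This bound is attained by the radial plan that sends $z+ak$ to $z+bk$. Here $(a,b)$ is distributed according to $\gamma$, and $k$ independently according to the normalized cone measure of $\partial K$.

An admissible plan for a disjoint union restricts to admissible plans for the pieces. Hence
\begin{equation}\label{eq:super}
\E\Big(\bigcup_iD_i\Big)\ge\sum_i\E(D_i)
\end{equation}
for disjoint Wulff shapes $D_i$. If the dilates $G_i$ are disjoint, then equality holds, and the sum of the radial plans is optimal.

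\medskip
\emph{Step 3: \textup{(c)} implies \textup{(a)} and \textup{(b)}.}
Let $\rho=\chi_E$ be as in (c), and let $(\varphi,\psi)$ be any potentials. We claim that
\begin{equation}\label{eq:bathtub}
u\ge\lambda_\rho\text{ in }E,\qquad u\le\lambda_\rho\text{ outside }E.
\end{equation}
Consider one pair $D\subset G$ with center $z$. By Lemma~\ref{lem:dual}(i),
\[
\varphi(z+ak)-\psi(z+bk)=h(b-a)\qquad\text{for all }(a,b)\in\spt\gamma,\ k\in\partial K.
\]
By feasibility, $\varphi(z+a'k)-\varphi(z+ak)\le h(b-a')-h(b-a)$ for $a'\in[0,r]$. So $a\mapsto\varphi(z+ak)$ is locally Lipschitz on $[0,r)$, and its derivative $-h'(b-a)$ is a.e.\ independent of $k$. Thus $\varphi=f(\|\cdot-z\|)$ on $\overline D$, with $f$ decreasing. Consequently $\psi=g(\|\cdot-z\|)$ on $\overline G\setminus D$. The function $g$ is also decreasing, because $g(b')\ge f(a)-h(b'-a)\geq g(b)$ for $r\le b'\le b$.

Choose $a$ and $b$ with $(a,r),(r,b)\in\spt\gamma$. For $w\in D$ there is $x\in\overline K_a(z)$ with $\|w-x\|\le r-a$, so
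\[
\psi(w)\ge f(a)-h(r-a)=g(r).
\]
For $w\in\overline G\setminus D$ there is $y\in\overline G\setminus K_b(z)$ with $\|y-w\|\le b-r$, so
\[
\varphi(w)\le g(b)+h(b-r)=f(r).
\]
Therefore $u\ge f(r)+g(r)$ in $D$, and $u\le f(r)+g(r)$ in $\overline G\setminus D$.

By Lemma~\ref{lem:dual}(i), $\psi=0$ outside $\bigcup_i\overline{G_i}$. On each $\partial G_i$ the function $\psi$ is constant, and these constants agree when two closures touch. So they all vanish. Lemma~\ref{lem:mult} and Step~2 now give $f(r)+g(r)=\lambda_\rho$, and \eqref{eq:bathtub} follows.

Let $\rho_t$ be either of the two kinds of variation. As $E$ has finite perimeter, $\|\rho_t-\rho\|_{L^1}=O(t)$. Let $u_t$ be the sum of a pair of potentials for $\rho_t$. By Lemma~\ref{lem:stab}, $u_t$ is uniformly $o(1)$-close to some function satisfying \eqref{eq:bathtub}. Applying \eqref{eq:subgrad} at $\rho_t$, we obtain
\[
\E(\rho_t)-\E(\rho)\le\int u_t(\rho_t-\rho)\le\lambda_\rho\int(\rho_t-\rho)+o(t),
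\]
which is \eqref{eq:crit}.

\medskip
\emph{Step 4: local maximizers.}
Dilations act continuously on $L^1$. So a local maximizer of $\E$ at fixed mass is a local maximizer of $\Q$, among densities or among sets as the case may be. Its energy is positive, because raising the density to $1$ on a small ball forces some mass to move. It is therefore critical or stationary, and has the form (c).

If $n\ge2$, change two of the radii slightly while keeping the total volume. The shapes remain disjoint. By \eqref{eq:super}, the equality in Step~2, and the strict convexity of $v\mapsto v^{1+p/N}$, the energy strictly increases. Hence $n=1$.

It remains to see that Wulff shapes are maximizers. By \cite[Theorem~1.1]{CGM}, the supremum of $\E$ over $\A_m$ is attained under the following assumptions: $c\ge0$ is continuous, vanishes at $0$, tends to infinity at infinity and increases along rays, and $\{c<c(v)\}$ has positive upper density at each $v\ne0$. All of these hold for $c=\|\cdot\|^p$, since $K$ is convex. By what we have just proved, the maximizer is a Wulff shape.
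\end{proof}

\section{Other costs}\label{sec:general}

When the cost is locally Lipschitz, homogeneity is not needed, and variations inside $\A_m$ are enough. In particular, for $p\ge1$ it suffices to test (a) with densities $\sigma$ of the same mass as $\rho$.

\begin{theorem}\label{thm:general}
Let $h$ satisfy \eqref{eq:h} and be locally Lipschitz on $[0,\infty)$. Suppose that $\rho\in\A_m$ has $\E(\rho)>0$, and that
\[
\E(\rho+t(\sigma-\rho))\le\E(\rho)+o(t)\quad\text{as }t\downarrow0,\qquad\text{for every }\sigma\in\A_m.
\]
Then equality holds in \eqref{eq:HK}. In particular, $\rho$ is the characteristic function of an at most countable union of Wulff shapes $K_{r_i}(z_i)$ whose dilates $K_{2^{1/N}r_i}(z_i)$ are pairwise disjoint.
\end{theorem}

\begin{proof}
Take the plan and the potentials of Theorem~\ref{thm:HK}. By \eqref{eq:subgrad}, $\rho$ maximizes $\int u\sigma$ over $\A_m$. By the bathtub principle, there is $\lambda'$ such that $\rho=1$ a.e.\ on $\{u>\lambda'\}$ and $\rho=0$ a.e.\ on $\{u<\lambda'\}$. Then $\lambda'\ge\lambda$, and $\lambda>0$ by \eqref{eq:HK}. In particular, $\rho$ has bounded support.

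Put $\rho_t=\rho(\cdot/t)$. By \eqref{eq:subgrad} and by dilating $\pi$,
\[
\E(\rho)+\int(u-\lambda')(\rho_t-\rho)+\lambda'm(t^N-1)\le\E(\rho_t)\le t^N\int h(td)\dd\pi,
\]
with equality at $t=1$. The function $u$ is Lipschitz, and $\nabla u=0$ a.e.\ on $\{u=\lambda'\}$. So the integral on the left has derivative
\[
\int\rho\,\dv\big((u-\lambda')x\big)=\int\dv\big((u-\lambda')_+x\big)=0
\]
at $t=1$. Equating the derivatives of the two outer expressions gives
\[
\E(\rho)+\frac1N\int_{\{d>0\}}d\,h'(d)\dd\pi=\lambda'm\ge\lambda m.
\]
Thus equality holds in \eqref{eq:HK}, and Theorem~\ref{thm:HK} applies.
\end{proof}

\appendix
\section{Nearest points avoid null sets}

The following fact was used in Step~3 of Proposition~\ref{prop:smooth}.

\begin{lemma}\label{lem:null}
Let the cost be smooth, and let $Z\subset U$ be a Borel null set. Consider the points $(w,s)$ with $\varphi(w)>s$ for which some $x\in Z$ satisfies $\varphi(x)=s$ and $\|x-w\|=\delta_{\{\varphi>s\}}(w)$. These points form a null set in $\R^{N+1}$.
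\end{lemma}

\begin{proof}
The set in question is a projection of a Borel set, hence Lebesgue measurable. It is enough to show that almost all of its slices at fixed $s$ are null. Since $\varphi$ is Lipschitz, the coarea formula gives $\mathscr H^{N-1}(Z\cap\{\varphi=s\})=0$ for a.e.\ $s$. Fix such an $s$.

For $j\in\mathbb N$, let $Z_j$ be the set of $x\in Z\cap\{\varphi=s\}$ such that $\delta_U(x)\ge1/j$ and $K_{1/j}(x-k/j)\subset\{\varphi>s\}$ for some $k\in\partial K$. Each $x\in Z_j$ is paired in $\spt\pi$ with some $y\notin U$. Then $d\ge1/j$, and feasibility gives $y-dK\subset\{\varphi<s\}$.

Both $K_{1/j}(x-k/j)$ and $y-dK$ have $x$ on their boundary. Since $K$ is smooth, there is $r=r(j,K)>0$ such that
\[
B_r(x-rn(x))\subset\{\varphi>s\},\qquad B_r(x+rn(x))\subset\{\varphi<s\},
\]
where $n(x)$ is the outer unit normal to $K$ at $k$. For $x,x'\in Z_j$, the balls on opposite sides are disjoint, so
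\[
|x-x'\pm r(n(x)+n(x'))|^2\ge4r^2.
\]
Adding the two inequalities gives $r|n(x)-n(x')|\le|x-x'|$. Thus $k=\nabla H(n(x))$ is a Lipschitz function of $x\in Z_j$.

Every $w$ in the slice has the form $x-tk(x)$, with $t\in\R$ and $x\in Z_j$ for some $j$. The slice is therefore covered by locally Lipschitz images of the $\mathscr H^N$-null sets $Z_j\times\R$.
\end{proof}

\end{document}
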